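\documentclass[]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\title{Note on the complete set of asymptotic shift symmetries of a self-interacting massless scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which shifts of the radiation field are asymptotic symmetries of a self-interacting massless scalar in four dimensions. Let the potential start with $\phi^n$, $n\geq4$. A shift has a conserved charge if and only if its parameter is an antipodally matched polynomial in retarded time, of degree at most $n-5$, whose $k$-th coefficient contains only harmonics $\ell\geq k$. The failure at degree $n-4$ is computed exactly in terms of the memory. In the quartic theory no shift is a symmetry, and every small incoming wave with nonzero memory produces a $1/u$ tail in the outgoing news. All statements concern exact solutions of the classical field equation.
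\end{abstract}

\section{Introduction}
Soft theorems are Ward identities of charges defined at null infinity \cite{Str}. For a massless scalar such charges were found in \cite{CCM}, although there is no gauge symmetry to account for them. They can be interpreted through the dual 2-form \cite{CFHS,FH,HT}, or directly as generators of shifts \cite{Sim,DMMV}.

We follow the definition of Simi\'c \cite{Sim}. A shift $\delta\varphi=\lambda$ of the radiation field is an asymptotic symmetry when its charge is nonzero and has the same value at past and future null infinity. For potentials without terms below the fourth order, it is argued in \cite{Sim} that the symmetries are precisely the shifts independent of retarded time. That argument uses antipodal matching and an expected form of the scattering map, neither of which is derived from the nonlinear equation.

More is known when the field is free near spatial infinity. The matching conditions, including the logarithmic branch, are then understood \cite{HT,FuH}. For a scalar coupled to massive matter, Brice\~no, Gonz\'alez and P\'erez \cite{BGP} built an infinite tower of subleading charges at tree level, analogous to the one in electrodynamics \cite{CL}, and a logarithmic charge was added in \cite{BGL}. The authors of \cite{BGP} recall from \cite{CCM} that the purely massless interacting theory has a different asymptotic structure, and they point out that no such tower has been established for it. On the mathematical side, Kadar and Kehrberger \cite{KK} construct solutions and their expansions near spatial infinity for short-range perturbations of the wave equation, and derive the leading antipodal matching. We know of no work that decides which shifts have conserved charges in the presence of a self-interaction.

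Here we answer this question for
\begin{equation}\label{eom}
\Box\phi+V'(\phi)=0,\qquad V(\phi)=\frac gn\phi^n+\text{higher powers},
\end{equation}
where $V$ is a polynomial, $g\neq0$ and $n\geq4$. There are three results, for which the precise setting is given in Section 2.

\medskip\noindent\textbf{(A)} Among all smooth parameters of polynomial growth, the symmetries are exactly the antipodally matched ones of the form
\begin{equation}\label{list}
\lambda=\sum_{k=0}^{n-5}u^k\lambda_k,\qquad \lambda_k\ \text{contains only spherical harmonics }\ell\geq k .
\end{equation}
The list proposed in \cite{Sim} is therefore correct only for $n=5$. For $n\geq6$ there are more symmetries, and for $n=4$ there are none.

\medskip\noindent\textbf{(B)} For $n\geq5$ the failure at the next level, $k=n-4$, is an explicit polynomial of degree $n-1$ in the memory. For even $n$ it is a logarithmic divergence, and for odd $n$ it is a finite anomaly.

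\medskip\noindent\textbf{(C)} For $n=4$ there is a ball of incoming data in which every wave with nonzero memory produces a nonzero $1/u$ tail in the outgoing news. At any amplitude, a field that falls off as $\Theta/r$ with $\Theta$ bounded has either $\Theta=0$ or $|g|\sup\Theta^2\geq2$.

\medskip
The leading matching for $n\geq5$ should be regarded as known \cite{KK}. The restriction $\ell\geq k$ also appears in \cite{BGP}, and it corresponds to the moment conditions of the Radon transform \cite{Hel}. What is new is the sharp length of the tower, the proof that nothing else is conserved, and (B) and (C). Our tools are the pointwise method of John and Pecher \cite{John,Pec}, Klainerman's vector fields \cite{Kla}, a scaling limit in the spirit of \cite{Szp,LS}, and a localization in momentum space modeled on \cite{CM}.

\section{Charges at null infinity}
\subsection{Coordinates}
The signature is mostly minus, $u=t-r$ and $v=t+r$. Points of the unit sphere are denoted by $\hat x$ or $\omega$, and $q=(1,\omega)$, so that $q\cdot x=t-\omega\cdot\vec x$. The variable $s$ stands for $u$ at future null infinity $J^+$ and for $v$ at past null infinity $J^-$. We set $K=n-4$ and $[s]=1+|s|$.

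For a smooth function $f$ on the sphere, let $\bar f(c,\hat x)$ be its average over the circle $\omega\cdot\hat x=c$, with $\bar f=0$ for $|c|>1$. It is H\"older continuous for $|c|\leq1$, and
\begin{equation}\label{bar}
\bar f(1,\hat x)=f(\hat x),\qquad \bar f(-c,-\hat x)=\bar f(c,\hat x).
\end{equation}
A function of $(c,\hat x)$ with the second property will be called even.

The free wave with profile $h(s,\omega)$ is
\begin{equation}\label{W}
W[h](x)=\frac1{2\pi}\int h(q\cdot x,\omega)\,d\omega=\frac1r\int_u^v\bar h\Big(s,\frac{t-s}{r},\hat x\Big)ds .
\end{equation}
We also need the retarded inverse of $\Box$ and the integral over null planes,
\begin{equation}
Gf(x)=\frac1{4\pi}\int f(t-|\vec y|,\vec x+\vec y)\frac{d^3y}{|\vec y|},\qquad Rf(s,\omega)=\int f(x)\,\delta(s-q\cdot x)\,d^4x .
\end{equation}
Both operators preserve positivity. On spherically symmetric functions they reduce to
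\begin{equation}\label{rad}
r\,Gf=\frac14\int_u^v dv'\int_{-\infty}^u du'\,r'f,\qquad Rf=\pi\int_s^\infty dv'\int_{-\infty}^s du'\,r'f .
\end{equation}

Decay is measured by the weight
\begin{equation}
w=\frac{1+\log(\alpha/\beta)}{\alpha}\leq1,\qquad \alpha=\max([u],[v]),\quad\beta=\min([u],[v]).
\end{equation}
As $U\to\infty$, the function $Uw(Ux)$ increases to a homogeneous weight $w_0$, given by the same formula with $|u|,|v|$ in place of $[u],[v]$.

The letter $Z$ denotes any Poincar\'e generator or the dilation $S=x\cdot\partial$, and $Z^j$ any product of at most $j$ of them. We use the standard inequality \cite{Kla}
\begin{equation}\label{kla}
\beta\,|\partial_\mu f|\leq C\sum_Z|Zf| .
\end{equation}

\subsection{Scattering solutions}
The incoming data are $\epsilon h$, where $h\in C_c^\infty(\mathbb R\times S^2)$ is real and $\epsilon>0$. Their memory is $\epsilon B$, with
\begin{equation}
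B(\omega)=\int h(s,\omega)\,ds .
\end{equation}
From (\ref{W}) we read off $|W[h]|\leq C/\alpha$. The scattering solution is defined by
\begin{equation}\label{YF}
\phi=\epsilon W[h]-GF,\qquad F=V'(\phi).
\end{equation}
Its existence rests on the estimates
\begin{equation}\label{john}
Gw^3\leq Cw,\qquad Gw_0^3\leq Cw_0 .
\end{equation}
To prove them, take $f=w^3$ in the first formula of (\ref{rad}). The inner integral $I(v')$ obeys
\begin{equation}
I\leq\int_{-\infty}^u\frac{\big(1+|\log([u']/[v'])|\big)^3}{\max([u'],[v'])^2}\,du'\leq\frac C{[v']},
\end{equation}
and for $|v'|\leq-u$ the same integral gives $I\leq C[u]^{-1}(1+\log([u]/[v']))^3$. If $r\leq\alpha/4$, then $[v']\geq\alpha/2$ on the interval $u\leq v'\leq v$, and the first bound gives $Gw^3\leq C/\alpha$. Now let $r>\alpha/4$. The part $|v'|\leq-u$ contributes at most $C$ to $\int I\,dv'$ by the second bound, and the rest contributes at most $C\log(\alpha/\beta)$ by the first. This proves the estimate for $w$. The one for $w_0$ follows by scaling and monotone convergence.

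Let $X$ be the space of continuous functions with finite norm $\|\phi\|=\sup|\phi|/w$. By (\ref{john}), $\phi\mapsto GV'(\phi)$ is a bounded polynomial map of $X$ without terms of degree below three. Hence (\ref{YF}) has a unique small solution whenever $\eta=\|\epsilon W[h]\|$ is below a constant fixed by $V$. The Picard iterates converge to it geometrically and $\|\phi\|\leq2\eta$. It depends smoothly on the free term and on the coefficients of $V$.

Let $\gamma$ be a Poincar\'e transformation combined with a dilation by $\sigma$, close to the identity. Then $w\circ\gamma\leq Cw$, and $\phi\circ\gamma$ solves (\ref{YF}) with the potential $\sigma^2V$ and the free term $\epsilon W[h]\circ\gamma=\epsilon W[h_\gamma]$. The profile $h_\gamma\in C_c^\infty$ depends smoothly on $\gamma$. By uniqueness, $\phi\circ\gamma$ is a smooth $X$-valued function of $(\epsilon,\gamma)$. Differentiating at the identity, we find that $\phi$ is smooth and
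\begin{equation}\label{Z}
|Z^jF|\leq C_j\epsilon^{n-1}w^{n-1},\qquad \big|Z^j\big(F-g\epsilon^{n-1}W[h]^{n-1}\big)\big|\leq C_j\epsilon^nw^{n-1}.
\end{equation}
Here and below the constants may depend on $h$, unless stated otherwise.

If $h$ is supported in $|s|\leq s_0$, then all iterates, and so $\phi$, vanish for $v<-s_0$. The second bound on $I$ then gives $rGF\to0$ at $J^-$. The incoming radiation field $\varphi_-=\lim r\phi$ and its news are thus
\begin{equation}
\varphi_-(v,\hat x)=\epsilon\int_{-\infty}^vh(s,-\hat x)\,ds,\qquad N_-(s,\omega):=\partial_v\varphi_-(s,-\omega)=\epsilon h(s,\omega).
\end{equation}

At $J^+$ we use the following fact. Suppose that $f$ is continuous and $|f|\leq f_0(t,r)$ with $\int rf_0\,du\,dv<\infty$. Then $rGf\to Rf/4\pi$ at $J^+$, and $Rf$ is bounded and tends to zero as $|s|\to\infty$. This is clear for compact support, and by (\ref{rad}) the region of large $\alpha$ contributes uniformly little. The condition holds for $f_0=w^3/\beta$ and for $f_0=w^4$.

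By (\ref{kla}) and (\ref{Z}) we have $|Z^j\partial_tF|\leq C_j\epsilon^{n-1}w^3/\beta$. The outgoing news therefore exists for every $n\geq4$, and it is
\begin{equation}\label{news}
N_+:=-\lim_{J^+}r\,\partial_t\phi=\epsilon h+M,\qquad M=\frac1{4\pi}R\,\partial_tF .
\end{equation}
The operator $R$ commutes with rotations and satisfies $\partial_sRf=R\partial_tf$ and $s\partial_sRf=R(S+3)f$. Consequently
\begin{equation}\label{symb}
|\partial_s^j\nabla_\omega^iM_h|\leq C[s]^{-j},\qquad |\partial_s^j\nabla_\omega^i(M-\epsilon^{n-1}M_h)|\leq C\epsilon^n[s]^{-j}
\end{equation}
for all $i,j$, where $M_h=\frac g{4\pi}R\,\partial_t(W[h]^{n-1})$.

\subsection{Charges}
The symplectic form at $J^+$ is $\int\delta\partial_u\varphi\wedge\delta\varphi$. A compactly supported shift has the generator $\int(\lambda\partial_u\varphi-\varphi\,\partial_u\lambda)=2\int\lambda\partial_u\varphi$ \cite{Sim}. Dropping the constant factor, we define for a general parameter
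\begin{equation}
Q^\pm[\lambda]=\int_{-\infty}^{\infty}ds\int d\omega\,\lambda(s,\omega)N_\pm(s,\omega),
\end{equation}
where the $s$ integral is an improper integral at each end.

Let $\lambda_+$ and $\lambda_-$ be smooth functions bounded by a power of $[s]$. We call the pair \emph{conserved} if, for every $h$ and all sufficiently small $\epsilon$, the integral $Q^+[\lambda_+]$ converges and equals $Q^-[\lambda_-]$. The antipodal map and the relative sign are built into $N_\pm$, so the matching condition of \cite{Sim} reads $\lambda_+=\lambda_-$. Result (A) states that a pair is conserved if and only if $\lambda_+=\lambda_-$ and this function has the form (\ref{list}).

Everything will follow from one balance law. For $\mu\in C_c^\infty(\mathbb R\times S^2)$ we have $\int\mu Rf=2\pi\int W[\mu]f$ and $\partial_tW[\mu]=W[\partial_s\mu]$. Hence
\begin{equation}\label{bal}
Q^+[\mu]-Q^-[\mu]=\int\mu M\,ds\,d\omega=-\frac12\int W[\partial_s\mu]\,F\,d^4x .
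\end{equation}
The integration by parts in $t$ is allowed. Indeed, (\ref{kla}) gives $|W[\partial_s\mu]|\leq C/(\alpha\beta)$, so both integrands are bounded by the integrable function $Cw^3/(\alpha\beta)$.

\section{Conservation of charges}
\subsection{The conserved tower}
Let $n\geq5$. The domain of the second integral in (\ref{rad}) lies in $\alpha\geq[s]$, and $\int_1^\alpha(1+\log(\alpha/\beta))^{n-1}d\beta\leq C\alpha$. Applying this to $F$ and to $ZF$ gives
\begin{equation}
|RF|\leq C[s]^{4-n},\qquad M=\frac1{4\pi}\partial_sRF,\qquad|M|\leq C[s]^{3-n}.
\end{equation}
The outgoing radiation field is $\varphi_+=\epsilon\int_u^\infty h\,ds-RF/4\pi$. In particular $\varphi_+(-\infty,\omega)=\epsilon B(\omega)=\varphi_-(+\infty,-\omega)$, which is antipodal matching.

Take any $\lambda=\sum_{k\leq n-5}s^k\lambda_k$. Then $Q^+[\lambda]$ converges absolutely, and we can integrate by parts in $s$ without boundary terms. Since $\alpha^{n-6}w^{n-1}$ is integrable over spacetime, Fubini's theorem gives
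\begin{equation}\label{low}
Q^+[\lambda]-Q^-[\lambda]=-\frac12\int PF\,d^4x,
\end{equation}
where
\begin{equation}
P=W[\partial_s\lambda]=\sum_{k\geq1}\frac k{2\pi}\int\lambda_k(\omega)(t-\omega\cdot\vec x)^{k-1}d\omega
\end{equation}
is a polynomial of degree at most $n-6$. Its terms have different homogeneity, and the powers $(t-\omega\cdot\vec x)^{k-1}$ span the harmonics with $\ell<k$. So $P=0$ exactly when each $\lambda_k$ contains only $\ell\geq k$. All parameters (\ref{list}) are therefore conserved.

Smallness played no essential role here. With $Q^+$ read as the Stieltjes integral $-\int\lambda\,d\varphi_+$, the argument applies to every solution of (\ref{YF}) in $X$.

\subsection{The field at spatial infinity}
We return to general $n\geq4$ and consider $\phi_U(x)=U\phi(Ux)$, which obeys $|\phi_U|\leq2\eta w_0$. We claim that, off the light cone of the origin,
\begin{equation}
\phi_U\longrightarrow\Phi=\frac{\Theta(c,\hat x)}r,\qquad c=\frac tr,
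\end{equation}
as $U\to\infty$, where
\begin{equation}\label{Phi}
\Theta=\epsilon\bar B\quad(n\geq5),\qquad\qquad\Phi=\frac{\epsilon\bar B}r-g\,G\Phi^3\quad(n=4).
\end{equation}

By (\ref{W}) the rescaled free term converges to $\epsilon\bar B/r$. The rescaled Picard iterates satisfy
\begin{equation}
\phi^{(j+1)}_U=\epsilon W[h]_U-G\big[U^3V'(\phi^{(j)}_U/U)\big].
\end{equation}
The expression in brackets is bounded by $Cw_0^3$. If $\phi_U^{(j)}\to\Phi^{(j)}$, it tends to $g(\Phi^{(j)})^3$ for $n=4$ and to zero for $n\geq5$. By (\ref{john}) and dominated convergence, every iterate has a limit. Since $|\phi_U-\phi_U^{(j)}|\leq C2^{-j}w_0$ uniformly in $U$, the claim follows. The limit depends on the data only through the memory, and it vanishes inside the past light cone.

Now insert $U^K\mu(s/U,\omega)$ into (\ref{bal}) and rescale $x$ by $U$. The source becomes $U^{n-1}F(Ux)$, which is bounded by $Cw_0^{n-1}$ and tends to $g\Phi^{n-1}$. Assume that $W[\partial_s\mu]$ vanishes near the origin. Then $|W[\partial_s\mu]|w_0^{n-1}$ is integrable. Using $d^4x=r^3dr\,dc\,d\hat x$ we obtain
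\begin{equation}\label{lim}
\lim_{U\to\infty}U^K\!\int\mu\Big(\frac sU,\omega\Big)M\,ds\,d\omega=-\frac g2\int dc\,d\hat x\,\Theta^{n-1}\int_0^\infty\frac{dr}{r^K}\,W[\partial_s\mu](rc,r\hat x).
\end{equation}
In evaluating the right-hand side we write $z=c-\omega\cdot\hat x$, so that $q\cdot x=rz$.

\subsection{The first broken level}
Let $n\geq5$, so $K\geq1$. We will twice need the following property of circle averages.

\medskip\noindent\emph{If $H$ is even, bounded and continuous on $(-1,1)\times S^2$, and $\int\bar B^{n-1}H\,dc\,d\hat x=0$ for all smooth $B$, then $H=0$.}

\medskip
To see this, polarize in $B$ and set all but three arguments equal to $1$. This gives $\int\bar B_1\bar B_2\bar B_3H=0$. Fix $(c_0,\hat x_0)$ and choose three distinct points on the circle $\omega\cdot\hat x_0=c_0$. Let $B_i\geq0$ be a bump function, positive at the $i$-th point. The product $\bar B_1\bar B_2\bar B_3$ is nonnegative, positive at $(c_0,\hat x_0)$, and supported on circles that meet all three bumps. Three points determine a circle, so the support shrinks to $\pm(c_0,\hat x_0)$ as the bumps shrink. Since $H$ is even and continuous, $H(c_0,\hat x_0)=0$.

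\paragraph{Convergence.} Take $\mu=s^Km(s)\lambda_K(\omega)$ with $m\in C_c^\infty(0,\infty)$ and $\int m\,ds/s=1$. The integral $\int_0^\infty r^{-K}(s^Km)'(rz)\,dr$ equals $Kz^{K-1}$ for $z>0$ and vanishes for $z<0$. Because $\bar B$ is even, only its even part $K|z|^{K-1}/2$ contributes to (\ref{lim}). Thus
\begin{equation}\label{tail}
\lim_{U\to\infty}\int s^K\lambda_K\,m(s/U)N_+\,ds\,d\omega=-\frac g2\epsilon^{n-1}\int\bar B^{n-1}H\,dc\,d\hat x,
\end{equation}
with
\begin{equation}
H(c,\hat x)=\frac K{4\pi}\int\lambda_K|z|^{K-1}d\omega=\frac K2\int_{-1}^1\bar\lambda_K(c',\hat x)|c-c'|^{K-1}dc' .
\end{equation}
The right-hand side of (\ref{tail}) is the contribution to the charge per unit of $\log s$. If $Q^+[s^K\lambda_K]$ converges, an integration by parts shows that the left-hand side is zero. Convergence for all $B$ therefore forces $H=0$ for $|c|<1$.

For even $K$ we have $\partial_c^KH=K!\,\bar\lambda_K$, so $H=0$ implies $\lambda_K=0$ by (\ref{bar}). Every nonzero charge at this level thus diverges logarithmically for some memory. For odd $K$ the kernel is the polynomial $z^{K-1}$, and $H=0$ says that $\lambda_K$ contains only $\ell\geq K$.

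\paragraph{Anomaly.} Let $K\geq1$ have either parity, and let $\lambda_K$ contain only $\ell\geq K$. Choose an even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near zero. For $\mu=s^K\chi(s)\lambda_K$ the wave $W[\partial_s\mu]$ vanishes near the origin, so (\ref{lim}) applies. With $\psi=K\chi+s\chi'$, the radial integral is
\begin{equation}
\frac1{2\pi}\int_0^\infty\frac{dr}r\int d\omega\,\lambda_Kz^{K-1}\big(\psi(rz)-K\,\mathbf 1_{r<1}\big).
\end{equation}
The subtracted term integrates to zero over $\omega$, and it makes the double integral absolutely convergent. The $r$ integral gives $-K\log|z|$ plus a constant, and the constant again drops out. We arrive at the exact formula
\begin{equation}\label{anom}
\lim_{U\to\infty}Q^+[s^K\chi(s/U)\lambda_K]-Q^-[s^K\lambda_K]=\epsilon^{n-1}\mathcal A[B],
\end{equation}
\begin{equation}
\mathcal A[B]=\frac{gK}{4\pi}\int dc\,d\hat x\,\bar B^{n-1}\int d\omega\,\lambda_K(\omega)\,z^{K-1}\log|z| .
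\end{equation}

For even $K$ the inner integral is odd, so $\mathcal A=0$. The divergences at the two ends of $J^+$ then cancel under a symmetric cutoff.

For odd $K$ the inner integral is even, bounded and continuous. Suppose that $\mathcal A[B]=0$ for all $B$. Then the inner integral vanishes for $|c|<1$. Differentiating it $K$ times in $c$ gives
\begin{equation}
0=\mathrm{p.v.}\!\int_{-1}^1\frac{\bar\lambda_K(c',\hat x)}{c-c'}\,dc'=\bar\lambda_K(c,\hat x)\log\frac{1+c}{1-c}+O(1).
\end{equation}
The limit $c\to1$ yields $\lambda_K=0$. So for odd $n$ every nonzero $\lambda_K$ has a nonzero anomaly, which completes (B).

The memory can be read off at either null infinity. Equation (\ref{anom}) is therefore itself a conservation law, for a regularized charge that is nonlinear in the field when $n$ is odd.

\paragraph{The case $n=4$.} Here $K=0$, and we take $\mu=m(s)\lambda(\omega)$ with $m\in C_c^\infty(\mathbb R\setminus\{0\})$. The radial integral in (\ref{lim}) is
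\begin{equation}
\lim_{\rho\to\infty}\int_{-1}^1\bar\lambda(c',\hat x)\frac{m(\rho(c-c'))}{c-c'}\,dc'=\bar\lambda(c,\hat x)\int m\,\frac{ds}s
\end{equation}
for $|c|\neq1$. Hence
\begin{equation}\label{tail4}
\lim_{U\to\infty}\int\lambda\,m(s/U)N_+\,ds\,d\omega=\int\lambda T\,d\omega\int m\,\frac{ds}s,
\end{equation}
where $T$ is defined by
\begin{equation}\label{T}
\int\lambda T\,d\omega=-\frac g2\int_{|c|<1}\Theta^3\,\bar\lambda\,dc\,d\hat x .
\end{equation}
In this averaged sense $N_+\sim T(\omega)/s$ at both ends of $J^+$, and $Q^+[\lambda]$ diverges logarithmically if $\int\lambda T\neq0$. By (\ref{Phi}) and (\ref{john}), $|\Theta-\epsilon\bar B|\leq C\epsilon^3rw_0$. For data with $B=\lambda\neq0$ this gives
\begin{equation}\label{nz}
\int\lambda T\,d\omega=-\frac g2\epsilon^3\int\bar\lambda^4\,dc\,d\hat x+O(\epsilon^5)\neq0 .
\end{equation}

\subsection{Symmetry at null infinity}
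We now show that there are no conserved pairs other than (\ref{list}). Let $(\lambda_+,\lambda_-)$ be conserved, with $|\lambda_\pm|\leq C[s]^p$ for some integer $p\geq0$. The charge need not converge uniformly in $\epsilon$, so it cannot simply be expanded in the amplitude. We first remove the growth of the parameter by taking finite differences.

Write $\Delta_af(s)=f(s+a)-f(s)$. Replacing $h(s,\omega)$ by $h(s-q\cdot b,\omega)$ translates the solution by $b\in\mathbb R^4$, and it acts in the same way on $N_+$ and $M_h$. Time translations then show that $(\Delta_a\lambda_+,\Delta_a\lambda_-)$ is conserved too.

\paragraph{The parameter is a polynomial.} Combining time translates of the data gives
\begin{equation}
\int\lambda_+\Delta_a^jN_+=\epsilon\int\lambda_-\Delta_a^jh .
\end{equation}
For $j=p+2$ the left-hand side converges absolutely and can be expanded in $\epsilon$, by (\ref{symb}). The order $\epsilon^{n-1}$, applied to the data translated by $b$, gives
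\begin{equation}\label{coef}
\int\lambda_+(s,\omega)\,\Delta_a^jM_h(s-q\cdot b,\omega)\,ds\,d\omega=0\qquad\text{for all }a,b,h.
\end{equation}
Denote Fourier transforms by a tilde, with $\tilde f(\nu)=\int e^{i\nu s}f\,ds$. By (\ref{symb}), $\tilde M_h(\nu,\omega)$ is smooth for $\nu\neq0$. Integrate (\ref{coef}) against a Schwartz function $\zeta(b)$ with $\tilde\zeta\in C_c^\infty(\mathbb R^4\setminus\{0\})$. We find that $\lambda_+$ annihilates the function whose Fourier transform is
\begin{equation}
(e^{-ia\nu}-1)^j\,\tilde M_h(\nu,\omega)\,\tilde\zeta(\nu q).
\end{equation}
The last factor is an arbitrary test function on $(\mathbb R\setminus\{0\})\times S^2$, and $a$ is at our disposal. So $\tilde\lambda_+$ vanishes near $(-\nu,\omega)$ whenever $\nu\neq0$ and $\tilde M_h(\nu,\omega)\neq0$ for some $h$.

There is an $h$ with $M_h\not\equiv0$. For $n\geq5$ take a nonzero $h\geq0$. Then $R(W[h]^{n-1})$ is nonzero and decays, so it is not constant in $s$. For $n=4$ take $h=\partial_s\mu\neq0$ with $\mu\in C_c^\infty$. Then $\int\mu M_h=-\frac g2\int W[h]^4\neq0$, as in (\ref{bal}).

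Since $M_h$ tends to zero at infinity, $\tilde M_h$ is nonzero at some point with $\nu\neq0$. Rotations and dilations of $h$, together with the reality of $M_h$, move this point to any other one. Hence $\tilde\lambda_+$ is supported at $\nu=0$, and $\lambda_+$ is a polynomial in $s$ with smooth coefficients.

\paragraph{Its degree is at most $n-5$.} Suppose that $\lambda_+\neq0$ has degree at least $K$. After taking differences we may assume that the degree is exactly $K$, with leading coefficient $\lambda_K\neq0$. For $n=4$ this contradicts (\ref{tail4}) and (\ref{nz}).

For $n\geq5$ the lower terms have absolutely convergent charges, so $Q^+[s^K\lambda_K]$ converges for all $h$ and small $\epsilon$. By Section 3.3, $K$ is odd and $\lambda_K$ contains only $\ell\geq K$. A convergent integral equals the limit of its cut-off versions. Equations (\ref{low}) and (\ref{anom}) therefore give
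\begin{equation}
0=\epsilon\int(\lambda_+-\lambda_-)h\,ds\,d\omega+\epsilon^{n-1}\mathcal A[B]-\frac12\int PF\,d^4x,
\end{equation}
where $P$ is the polynomial of degree at most $n-6$ built from the lower terms. By (\ref{Z}), the order $\epsilon^{n-1}$ reads
\begin{equation}
\mathcal A[B]=\frac g2\int P\,W[h]^{n-1}d^4x .
\end{equation}
Replace $h(s,\omega)$ by $\sigma h(\sigma s,\omega)$. This leaves $B$ unchanged, while the right-hand side becomes $\frac g2\sigma^{n-5}\int P(x/\sigma)W[h]^{n-1}d^4x$, which tends to zero as $\sigma\to0$. Thus $\mathcal A[B]=0$ for all $B$. This implies $\lambda_K=0$, a contradiction.

\paragraph{The remaining conditions.} For $n=4$ we have shown that $\lambda_+=0$. Then $\int\lambda_-h=0$ for all $h$, so $\lambda_-=0$.

For $n\geq5$ we can use (\ref{low}). The order $\epsilon$ gives $\lambda_-=\lambda_+$. The order $\epsilon^{n-1}$, applied to translated data, gives
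\begin{equation}
\int P(x+b)\,W[h](x)^{n-1}d^4x=0\qquad\text{for all }b.
\end{equation}
Choose a nonzero $h\geq0$. If $P\neq0$, the highest homogeneous part in $b$ of the left-hand side is that of $P$ multiplied by $\int W[h]^{n-1}>0$, which is impossible. So $P=0$, which means that each $\lambda_k$ contains only $\ell\geq k$. This completes the proof of (A).

\section{Quartic interaction}
In this section $n=4$. Integrals of $\Theta$ and the norm $\|\cdot\|_4$ refer to the region $|c|<1$ with the measure $dc\,d\hat x$.

\subsection{Small amplitude}
In (\ref{nz}) the admissible range of $\epsilon$ depends on the profile. One might hope that special profiles of small norm escape the conclusion. We show that they do not. The constants in this subsection depend only on $V$.

Put $L=1-\log(1-c^2)$, so that $|\Theta|\leq C\eta L$. The past of a point outside the light cone does not meet the future cone, and $\Phi$ vanishes inside the past cone. So (\ref{Phi}) closes on $|c|<1$:
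\begin{equation}
\Theta=\epsilon\bar B-g\,\mathcal G\Theta^3,\qquad\mathcal G\Psi=r\,G(\Psi/r^3),
\end{equation}
where $\Psi$ is extended by zero. The operator $\mathcal G$ preserves positivity and commutes with spherical averaging. On functions of $c$ alone, (\ref{rad}) gives
\begin{equation}
\mathcal G\Psi(c)=\int_{-1}^c(\operatorname{artanh}c-\operatorname{artanh}c')\,\Psi(c')\,dc' .
\end{equation}
The kernel is at most $CL(c)L(c')$. Hence $\mathcal GL^3\leq CL$, and $\int L^3\mathcal G\Psi\leq C\int L\Psi$ for every $\Psi\geq0$. H\"older's inequality for $\mathcal G$ gives
\begin{equation}
|\mathcal G\Theta^3|^4\leq C\eta^8\big(\mathcal G(L^2|\Theta|)\big)^4\leq C\eta^8(\mathcal GL^3)^3\,\mathcal G(\Theta^4/L)\leq C\eta^8L^3\,\mathcal G(\Theta^4/L).
\end{equation}
Integrating, we get $\|\Theta-\epsilon\bar B\|_4\leq C\eta^2\|\Theta\|_4$. Now choose $\lambda=B$ in (\ref{T}). The result is
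\begin{equation}
\int BT\,d\omega=-\frac g2\epsilon^3\|\bar B\|_4^4\,\big(1+O(\eta^2)\big),
\end{equation}
with an error that is uniform in the data.

For $\eta$ below a fixed constant, every wave with $B\neq0$ therefore has $T\neq0$. By (\ref{tail4}) its news is not integrable at $u\to-\infty$, so the corner value $\varphi_+(-\infty,\omega)$ that enters the antipodal matching does not exist.

\subsection{Arbitrary amplitude}
Finally, consider any solution in the region $|t|<r$, for large $r$, with the standard fall-off. By this we mean that $r\phi$ is bounded and converges to $\Theta(c,\hat x)$ as $r\to\infty$ at fixed $c$ and $\hat x$. Rescaling (\ref{eom}) shows that, in the sense of distributions,
\begin{equation}\label{dS}
\partial_c\big((1-c^2)\partial_c\Theta\big)-\Delta_{S^2}\Theta+g\Theta^3=0 .
\end{equation}
This is the Legendre equation of \cite{HT,FuH} with a cubic term.

Let $\theta(c)$ and $\tau(c)$ be the coefficients of a real harmonic $Y_{\ell m}$ in $\Theta$ and $\Theta^3$. Then
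\begin{equation}
\big((1-c^2)\theta'\big)'+\ell(\ell+1)\theta=-g\tau .
\end{equation}
The function $(1-c^2)\theta'$ is Lipschitz. Its limits at $c=\pm1$ vanish, since otherwise $\theta$ would grow logarithmically. We can therefore project on the normalized Legendre polynomials without boundary terms:
\begin{equation}
\big(\ell(\ell+1)-j(j+1)\big)\theta_j=-g\tau_j .
\end{equation}
This gives $\tau_\ell=0$, and $|\theta_j|\leq\frac12|g||\tau_j|$ for $j\neq\ell$. By Parseval's identity,
\begin{equation}
\int\Theta^4=\sum_{\ell,m,j}\theta_j\tau_j\leq\frac{|g|}2\int\Theta^6\leq\frac{|g|}2\sup\Theta^2\int\Theta^4 .
\end{equation}
So either $\Theta=0$ or $|g|\sup\Theta^2\geq2$, which completes (C).

Bounded solutions above this gap do exist, and they need not match antipodally. Minimize $\int|\nabla Y|^2$ over axisymmetric odd functions on $S^2$ with $\int Y^4=1$. The embedding $H^1\subset L^4$ is compact, so there is a minimizer, and it can be taken nonnegative on the northern hemisphere. After a rescaling it is a smooth solution of $-\Delta_{S^2}Y=|g|Y^3$, positive at the north pole by the maximum principle. Write $Y=y(\cos\vartheta)$, with $\vartheta$ the polar angle.

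Then $\Theta=y(c)$ solves (\ref{dS}) for $g>0$, and $\Theta=Y(\hat x)$ solves it for $g<0$. In both cases $\Theta/r$ is an exact solution of the pure quartic theory outside the light cone, with
\begin{equation}
\Theta(1,\hat x)=-\Theta(-1,-\hat x)\not\equiv0 .
\end{equation}
The corner values are finite, but they match with the wrong sign. We do not claim that these solutions extend to all of spacetime. Self-similar solutions of the focusing equation inside the cone were studied in \cite{BBMW}.

\section{Discussion}
We found all shifts of the radiation field whose charges are conserved by the nonlinear classical scattering. They form a tower with $n-4$ levels, where $n$ is the lowest power in the potential. The infinite tower of \cite{BGP} is thus cut off by a self-interaction at a definite place.

The balance law (\ref{bal}) explains the result through two requirements. The free wave $W[\partial_s\lambda]$ associated with the shift has to vanish in the bulk, because otherwise the interaction detects it. The parameter also has to grow slowly enough not to feel the $1/r$ field at spatial infinity. The argument of \cite{Sim} against time-dependent parameters does not cover the nonzero $\partial_s\lambda$ that satisfy the first requirement. In the quartic theory even a constant parameter fails the second.

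Our classification concerns charges linear in the news. Equation (\ref{anom}) shows that one more level can be kept if we allow a symmetric cutoff and, for odd $n$, a term nonlinear in the memory. We have not decided whether such corrections exist at all higher levels, where contributions of the hard radiation should also enter. For the quartic theory, the tail $T$ is a function of the incoming memory alone, which suggests looking for nonlinear charges built from the scale-invariant equation (\ref{Phi}). The cubic interaction, other dimensions and loop corrections are not treated here.

\end{document}
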